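\documentclass[pra,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Contact Potential Patches and Their Cancellation in Sphere-Plane Casimir Force Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive relations between the residual electrostatic force and the force-minimizing potential in a sphere-plane Casimir measurement. In the proximity force approximation they are exact for every patch pattern on the two surfaces, with no statistical assumption. Tilting the sphere moves the point of closest approach while leaving the two patterns in register. The product of gap and electrostatic force is then a harmonic function of the gap and the two tilt angles, in a hyperbolic metric. As a result the residual force, averaged over tilts with a known weight, is given by a formula with no adjustable parameter. This formula resembles the fit function of Kim, Sushkov, Dalvit, and Lamoreaux, but the minimizing potential enters with the opposite sign. A second average, over a bounded range of gaps and tilts, cancels the patch force and leaves a known functional of the Casimir force. Two tilt axes are necessary. For the full boundary value problem we prove that the corrections are at most of relative order $(d/\ell)\ln(\ell/d)$, where $d$ is the gap and $\ell\gg d$ the patch size. Patches comparable in size to the gap are not removed.
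\end{abstract}

\maketitle

\section{Introduction}

The potential just outside a metal changes from place to place, because the work function depends on the orientation of the grains and on what is adsorbed on them. Two such surfaces exert a force on each other even after the voltage between them has been adjusted to minimize it. At separations of a micrometer or more this residual force can exceed the Casimir force, and the outcome of a measurement then depends on how it is subtracted.

Speake and Trenkel \cite{Speake} expressed the mean force in terms of the power spectrum of random patches. Kim, Sushkov, Dalvit, and Lamoreaux \cite{Kim} showed that, for a sphere of radius $R$ above a plane, large patches make the minimizing potential $V_m$ depend on the gap $d$ (see also \cite{LogD}). From numerical modeling they arrived at the heuristic form
\begin{equation}
F_{\rm res}(d)=\frac{\pi\epsilon_0R}{d}\left[V_{\rm rms}^2+\big(V_m(d)+V_1\big)^2\right],
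\label{fit}
\end{equation}
in which $V_1$ and $V_{\rm rms}$ are fitted to the force data. It was applied to germanium plates \cite{Ge} and to gold-coated membranes \cite{Membrane}. Its first term was used in the measurement of the thermal Casimir force \cite{Thermal}. In the last two experiments the fitted $V_{\rm rms}$ changes substantially with the model assumed for the Casimir force.

Later work has provided more realistic patch spectra \cite{Quasilocal}, the exact sphere-plane solution for prescribed surface potentials \cite{Bispherical}, a derivative expansion \cite{Fosco}, and finite-element models \cite{FEM}. Kelvin probe maps have been used as input to such calculations \cite{KPFM,Garrett1,Garrett2}. All of these methods need either a model of the patches or a separate map of them. In \cite{Membrane} the sphere itself was scanned across the plate to image $V_m$, but such a scan does not show the patches on the sphere. Differential measurements with a common gold overlayer \cite{Bimonte} suppress the patch force in another way, and yield the difference between the forces on two buried materials.

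Here we show that neither a model nor a map is needed if the sphere can be tilted about two axes. Our main result, Eq.~(\ref{main}), is an exact counterpart of Eq.~(\ref{fit}) in which both constants are measured. Equation~(\ref{null}) is a version that needs only a bounded range of gaps and tilts. Both are derived in the proximity force approximation (PFA) used in \cite{Kim}, and in Sec.~\ref{sec:exact} we prove a bound on the error of that approximation for an individual sample. The mathematics behind the two identities is the classical theory of the Poisson integral in hyperbolic space \cite{Ahlfors,Stoll,BGS}. To our knowledge its connection with patch forces has not been noticed before.

Attractive forces are counted as positive throughout.

\section{Electrostatic Force as a Function of Gap and Tilt}
\label{sec:tilt}

\subsection{Tilted sphere-plane geometry}

The plate occupies the plane $z=0$ and has surface potential $V_p({\bf r})$. The sphere has surface potential $V_s+V_0$, where $V_0$ is the applied voltage. In the reference position its lowest point, which we call the pole, lies above ${\bf r}=0$. We label points near the pole by their projection $\bm\xi$ onto the plate in this position, and write $V_s=V_s(\bm\xi)$.

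Now tilt the sphere through an angle $\theta$ about its pole, keep the pole above ${\bf r}=0$, and adjust the height so that the smallest gap is $d$. (Only the relative position matters, so the plate may be moved instead.) The point of closest approach moves to ${\bf r}={\bf a}$, with $a=R\sin\theta$. We call the pair $(d,{\bf a})$ a setting. With ${\bf y}={\bf r}-{\bf a}$, the point of the sphere that now lies above ${\bf r}$ has the label
\begin{equation}
\bm\xi={\bf r}-\hat{\bf a}\left[(1-\cos\theta)\,\hat{\bf a}\cdot{\bf y}+\big(R-\sqrt{R^2-y^2}\big)\sin\theta\right].
\label{register}
\end{equation}
For $a$ and $y$ of order $\sqrt{Rd}$ the bracket is of order $d\sqrt{d/R}$, far less than the gap. The local potential difference
\begin{equation}
V({\bf r})=V_s({\bf r})-V_p({\bf r})
\end{equation}
is therefore the same function at all settings. This would not be so if the sphere were slid across the plate.

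The PFA gives the electrostatic force as \cite{Kim}
\begin{equation}
F(d,{\bf a};V_0)=\frac{\epsilon_0}{2}\int d^2r\,\frac{[V({\bf r})+V_0]^2}{h^2},
\label{pfa}
\end{equation}
where $h=d+y^2/2R$ and we let the integral run over the whole plane. Until Sec.~\ref{sec:exact} we work with Eq.~(\ref{pfa}) and assume only that $V$ is bounded.

Let $t=\sqrt{2Rd}$ be the effective radius of interaction, and define the kernel
\begin{equation}
P_d({\bf r})=\frac{t^2}{\pi(t^2+r^2)^2},\qquad\int d^2r\,P_d=1 .
\end{equation}
Writing $*$ for convolution, evaluated at ${\bf a}$, we have
\begin{equation}
d\,F=\pi\epsilon_0R\;P_d*(V+V_0)^2 .
\label{conv}
\end{equation}
Completing the square in $V_0$ gives the calibration parabola
\begin{equation}
F=F_{\rm res}+\frac{\pi\epsilon_0R}{d}(V_0-V_m)^2 ,
\label{parabola}
\end{equation}
whose vertex is at
\begin{align}
V_m(d,{\bf a})&=-P_d*V,\\
F_{\rm res}(d,{\bf a})&=\frac{\pi\epsilon_0R}{d}\,W,\qquad W=P_d*V^2-V_m^2 .
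\end{align}
The curvature of the parabola depends on neither the patches nor the tilt, so it fixes $d$ at each setting in the usual way.

\subsection{Differential equation for the force}

Using $y^2=2R(h-d)$ we find, for any exponent $p$,
\begin{equation*}
\tfrac{R}{2}\nabla_{\bf a}^2h^{-p}=p^2h^{-p-1}-p(p+1)\,d\,h^{-p-2},
\end{equation*}
and hence
\begin{equation}
\left(d\,\partial_d^2+p\,\partial_d+\tfrac R2\nabla_{\bf a}^2\right)h^{-p}=0 .
\label{hp}
\end{equation}
Since $P_d({\bf y})=d/(2\pi Rh^2)$, the case $p=2$ shows that $P_d*f$ is annihilated, for every bounded $f$, by
\begin{equation}
{\cal L}=d\,\partial_d^2+\tfrac R2\nabla_{\bf a}^2 .
\end{equation}
In particular,
\begin{equation}
{\cal L}\,(d\,F)=0,\qquad{\cal L}V_m=0 ,
\label{harmonic}
\end{equation}
where the first equation holds at any fixed $V_0$.

In terms of $t$ one has $4d\,{\cal L}=t^2(\partial_t^2+\nabla_{\bf a}^2)-t\partial_t$. This is the Laplace operator of hyperbolic three-space, with $t$ as the height in the half-space model, and $P_d$ is its Poisson kernel \cite{Ahlfors,Stoll}. The patches supply the boundary values at $t=0$.

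For any twice differentiable function $\Phi$, Eq.~(\ref{harmonic}) gives ${\cal L}\Phi(V_m)=\Phi''(V_m)\,Q$, with
\begin{equation}
Q=d\,(\partial_dV_m)^2+\tfrac R2|\nabla_{\bf a}V_m|^2 .
\end{equation}
Applying this to $W=P_d*V^2-V_m^2$, we obtain
\begin{equation}
{\cal L}\,(d\,F_{\rm res})=-2\pi\epsilon_0R\,Q .
\label{local}
\end{equation}
The residual force thus obeys a Poisson equation whose source is fixed by the measured minimizing potential. (The analogous identity for the variance of a Poisson integral is familiar in function theory \cite{Garnett}.)

Equation~(\ref{local}) restricts the possible fit functions. If $W=\Phi(V_m)$ on an open set of settings, then $\Phi''=-2$ wherever $Q\neq0$, whereas Eq.~(\ref{fit}) has $\Phi''=+2$. So Eq.~(\ref{fit}) cannot hold on such a set, with fixed constants, unless $V_m$ is locally constant. At a single tilt it may fit well for some samples, but it fails for others. Take one circular patch, with $V=V_c$ for $r<r_0$ and $V=0$ elsewhere. At ${\bf a}=0$,
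\begin{equation}
V_m=-\frac{V_cr_0^2}{r_0^2+2Rd},\qquad W=\frac{V_c^2}{4}-\Big(V_m+\frac{V_c}{2}\Big)^2 .
\end{equation}

\section{Residual Force at the Minimizing Potential}
\label{sec:main}

We now relate the force at a gap $d$ to one reference measurement, made at a larger gap $d_1$ and zero tilt. Let $t_1=\sqrt{2Rd_1}$. The Fourier transform of $P_d$ is $\hat P_d(k)=kt\,K_1(kt)$, where $K_1$ is a modified Bessel function \cite{GR}. We define a weight on the tilts by
\begin{equation}
w({\bf a})=\int_0^\infty\frac{k\,dk}{2\pi}\,J_0(ka)\,\frac{t_1K_1(kt_1)}{t\,K_1(kt)} ,
\label{weight}
\end{equation}
so that $\hat w=\hat P_{d_1}/\hat P_d$. This transform decays exponentially and tends to 1 as $k\to0$. It lies between 0 and 1, because $xK_1(x)$ is positive and decreasing.

The function $w$ is the Poisson kernel of the region of gaps larger than $d$, which was studied in \cite{BGS}. We need to know that it is a probability density. Let $f\ge0$ be smooth with compact support, and regard $u=w*f$ as a function of $(d_1,{\bf a})$. It is a superposition of the functions $e^{i{\bf k}\cdot{\bf a}}\hat P_{d_1}(k)=P_{d_1}*e^{i{\bf k}\cdot{\bf r}}$, so ${\cal L}u=0$ for $d_1>d$. It tends to $f$ as $d_1\to d$. It tends to zero as $d_1+a\to\infty$, by dominated convergence and the Riemann-Lebesgue lemma. The maximum principle gives $u\ge0$, and since $f$ is arbitrary, $w\ge0$. Continuity of $\hat w$ at the origin then gives $\int d^2a\,w=1$.

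Comparing Fourier transforms, we have
\begin{equation}
w*P_d=P_{d_1}.
\label{semigroup}
\end{equation}
We denote the tilt average at fixed gap by $\overline X=\int d^2a\,w({\bf a})X(d,{\bf a})$. Equations~(\ref{conv}) and (\ref{semigroup}) show that, for every pattern and every $V_0$,
\begin{equation}
d\,\overline F(d;V_0)=d_1F(d_1,0;V_0).
\label{fixedV}
\end{equation}
We choose $V_0=V_m(d_1,0)$ and insert Eq.~(\ref{parabola}) on both sides. The result is
\begin{equation}
\overline{F_{\rm res}}(d)=\frac{\pi\epsilon_0R}{d}\left[V_{\rm rms}^2-\overline{(V_m+V_1)^2}\right],
\label{main}
\end{equation}
where the constants are now defined by the reference setting,
\begin{equation}
V_1=-V_m(d_1,0),\qquad V_{\rm rms}^2=\frac{d_1F_{\rm res}(d_1,0)}{\pi\epsilon_0R}.
\end{equation}

Equation~(\ref{main}) is the exact counterpart of Eq.~(\ref{fit}). The minus sign has a simple origin. At the reference gap the interaction area covers many patches, and all of them contribute to the residual force. At a smaller gap the applied voltage can follow the larger patches and compensate them. The amount that it compensates is the variance of $V_m$ over the tilts.

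The measured force also contains the Casimir force $F_C(d)$. We assume that the surfaces are optically uniform, so that $F_C$ depends on neither ${\bf a}$ nor $V_0$. The minimum of the measured parabola is then $F_{\rm min}=F_C+F_{\rm res}$, and Eq.~(\ref{main}) becomes
\begin{align}
d\,F_C(d)-d_1F_C(d_1)={}&d\,\overline{F_{\rm min}}(d)-d_1F_{\rm min}(d_1,0)\nonumber\\
&+\pi\epsilon_0R\,\overline{(V_m+V_1)^2}.
\label{casimir}
\end{align}
Everything on the right is measured. Because $d_1F_C(d_1)\to0$ at large $d_1$, this determines $F_C$ without any assumption about the shape of its distance dependence.

The weight $w$ extends to arbitrarily large tilts, but its tail is small. Let $\chi$ equal 1 for $r>A$ and 0 otherwise. For $a>A$ the region $r>A$ contains a half plane with ${\bf a}$ on its edge, so $(P_d*\chi)({\bf a})\ge1/2$. Also $(P_{d_1}*\chi)(0)=t_1^2/(t_1^2+A^2)$. Equation~(\ref{semigroup}) therefore gives
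\begin{equation}
\int_{a>A}d^2a\,w({\bf a})\le\frac{4Rd_1}{A^2}.
\label{tail}
\end{equation}

Many experiments measure the gradient $G=-\partial_dF$ instead of the force. In that case $d^2G$ is given by the right side of Eq.~(\ref{conv}), with $P_d$ replaced by $2t^4/[\pi(t^2+r^2)^3]$. This kernel has the transform $(kt)^2K_2(kt)/2$, and by Eq.~(\ref{hp}) it is annihilated by ${\cal L}-\partial_d$. The derivation above goes through unchanged. Equations~(\ref{fixedV})--(\ref{casimir}) hold with $d\,F$ replaced by $d^2G$, with $tK_1(kt)$ replaced by $t^2K_2(kt)$ in the weight (likewise for $t_1$), and with $V_m$ the voltage that minimizes $G$.

\section{Cancellation of the Patch Force in a Finite Set of Measurements}
\label{sec:finite}

\subsection{Average over a bounded range}

A harmonic function equals its mean over a sphere, and this gives a relation with no tail. Choose a central gap $d_0$, with $t_0=\sqrt{2Rd_0}$, and a number $\rho>0$. To each unit vector ${\bf n}=({\bf n}_\perp,n_z)$ we assign the setting
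\begin{equation}
d=\frac{d_0}{q^2},\quad{\bf a}=\frac{t_0\sinh\rho}{q}\,{\bf n}_\perp,\quad q=\cosh\rho-n_z\sinh\rho .
\label{settings}
\end{equation}
The gaps lie between $d_\pm=d_0e^{\pm2\rho}$, and $a\le t_0\sinh\rho$. Angle brackets will denote the uniform average over ${\bf n}$. In this average $q$ is uniformly distributed on $[e^{-\rho},e^{\rho}]$, so
\begin{equation}
\langle q^j\rangle=\frac{\sinh[(j+1)\rho]}{(j+1)\sinh\rho}.
\label{moments}
\end{equation}

At these settings $t=t_0/q$ and $(t^2+a^2)/t=t_0(\cosh\rho+n_z\sinh\rho)$. It follows that
\begin{equation}
\frac{t^2+|{\bf r}-{\bf a}|^2}{t}=\frac{t_0^2+r^2}{t_0}\,(\cosh\rho-\sinh\rho\cos\gamma),
\label{distance}
\end{equation}
where $\gamma$ is the angle between ${\bf n}$ and the unit vector $(2t_0{\bf r},\,r^2-t_0^2)/(t_0^2+r^2)$. Therefore
\begin{equation}
P_d({\bf r}-{\bf a})=\frac{P_{d_0}({\bf r})}{(\cosh\rho-\sinh\rho\cos\gamma)^2}.
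\label{ratio}
\end{equation}
The average of the right side over ${\bf n}$ is $P_{d_0}({\bf r})\langle q^{-2}\rangle=P_{d_0}({\bf r})$. Thus the combination
\begin{equation}
{\cal N}[F]=\langle d\,F\rangle-d_0F(d_0,0)
\end{equation}
vanishes for the electrostatic force at any fixed $V_0$. For the total force,
\begin{equation}
{\cal N}[F+F_C]={\cal N}[F_C].
\label{null}
\end{equation}
If the force is instead minimized at each setting, Eq.~(\ref{parabola}) turns this into
\begin{equation*}
{\cal N}[F_C]={\cal N}[F_{\rm min}]+\pi\epsilon_0R\,\big\langle[V_m-V_m(d_0,0)]^2\big\rangle .
\end{equation*}
For the gradient, Eq.~(\ref{distance}) gives in the same way $\langle d^{3/2}G\rangle=\cosh\rho\;d_0^{3/2}G(d_0,0)$.

A force proportional to $d^{-n}$ gives
\begin{equation}
{\cal N}[F_C]=d_0F_C(d_0)\left\{\frac{\sinh[(2n-1)\rho]}{(2n-1)\sinh\rho}-1\right\}.
\end{equation}
This vanishes for $n=0$, so a constant offset of the force sensor also drops out. The Casimir force survives. With $e^{2\rho}=3$, the factor in braces is $4/9$ for the thermal force ($n=2$) and $76/45$ for the ideal zero-temperature force ($n=3$). For $R=15$~cm and $d_0=2\ \mu$m, this choice calls for gaps from $0.67$ to $6\ \mu$m and tilts up to 3~mrad.

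\subsection{Number of settings and of tilt axes}

Let us replace the average over ${\bf n}$ by the product rule with $J$ Gauss-Legendre nodes in $n_z$ and $2J$ equally spaced azimuths, and call the resulting combination ${\cal N}_J$. The rule has positive weights and is exact for polynomials in ${\bf n}$ of degree less than $2J$. With $\tau=\tanh(\rho/2)$ we have $(\cosh\rho-\sinh\rho\cos\gamma)^{-1}=\sum_j\tau^{|j|}e^{ij\gamma}$. Squaring gives
\begin{equation*}
\frac{1}{(\cosh\rho-\sinh\rho\cos\gamma)^2}=\sum_{j=-\infty}^{\infty}(|j|+\cosh\rho)\,\tau^{|j|}e^{ij\gamma}.
\end{equation*}
The terms with $|j|<2J$ form a polynomial in $\cos\gamma$ that the rule averages exactly. The error is then at most twice the largest magnitude of the remaining terms' sum. Since the integrand of Eq.~(\ref{pfa}) is nonnegative, Eq.~(\ref{ratio}) yields
\begin{equation}
\frac{|{\cal N}_J[F]|}{d_0F(d_0,0;V_0)}\le4\sum_{j\ge2J}(j+\cosh\rho)\,\tau^j
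\end{equation}
for every pattern. For $e^{2\rho}=3$ we have $\tau=2-\sqrt3$. The bound is below $1.4\times10^{-3}$ for $J=4$ (33 settings, counting the center) and below $1.3\times10^{-4}$ for $J=5$ (51 settings).

Both tilt axes are needed. Suppose that ${\bf a}$ is confined to the first coordinate axis. Take $V=V_c\,{\rm sgn}(r_2)$ in the strip $|r_2|<r_0$, and $V=0$ outside it. At every accessible setting $V_m=0$ by symmetry, and Eq.~(\ref{pfa}) gives
\begin{equation}
F_{\rm res}=\frac{\pi\epsilon_0RV_c^2}{d}\,\frac{r_0}{\sqrt{r_0^2+2Rd}} ,
\end{equation}
independent of the tilt. The data are identical to those for clean surfaces with this function added to $F_C$. No analysis of a gap scan, or of a scan in the gap and one tilt angle, can tell the two cases apart without further assumptions.

\section{Corrections to the Proximity Force Approximation}
\label{sec:exact}

In this section we compare Eq.~(\ref{pfa}) with the force $F_{\rm ex}$ obtained from the bounded solution $\phi$ of Laplace's equation, for a true sphere in the tilted position of Sec.~\ref{sec:tilt}. The symbol $C$ stands for numerical constants, which are independent of the patterns and of all parameters and may change from line to line.

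\subsection{Assumptions and error bound}

We take the surface potentials to be bounded, and continuous except on piecewise smooth curves. Such curves have zero capacity, so they may be ignored in the maximum principle for bounded harmonic functions \cite{Armitage}. We write the potentials as $V_p+v_p$ and $V_s+v_s+V_0$. The coarse parts $V_p$ and $V_s$ are the ones that enter Eq.~(\ref{pfa}), with $V_s(\bm\xi)$ set to zero for $\xi>R$. They satisfy $|V_p|,|V_s|\le M$. The fine parts $v_p$ and $v_s$, which may be zero, represent grains much smaller than the gap. We make two assumptions.

(i) Let $\omega({\bf r},L)$ be the supremum of
\begin{equation*}
|V_p({\bf r}')-V_p({\bf r})|+|V_s({\bf r}')-V_s({\bf r})|
\end{equation*}
over $|{\bf r}'-{\bf r}|\le L$. There is a length $\ell$, with $d\le\ell\le\sqrt{Rd}$, for which the mean of $\omega(\,\cdot\,,L)$ is at most $ML/\ell$. This is required for all $L>0$, on every disk of radius at least $\sqrt{Rd}$ inside $r\le R/2$.

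(ii) With the other body removed, each fine part produces a potential of magnitude at most $m\le M$ at distances $d/16$ or more from its own surface.

Assumption (i) holds for smooth patterns with gradients at most $M/2\ell$. It also holds for sharp-edged patches of size of order $\ell$, because $\omega$ then vanishes except within a distance $L$ of an edge. For patches larger than $\sqrt{Rd}$ one takes $\ell$ of order $\sqrt{Rd}$.

We will show that, for $|V_0|\le3M$ and $a^4\le R^3d$,
\begin{equation}
|F_{\rm ex}-F|\le C\,\frac{\epsilon_0RM^2}{d}\,\delta(d),
\label{bound}
\end{equation}
where
\begin{equation}
\delta(d)=\frac d\ell\ln\frac{e\ell}{d}+\frac mM .
\end{equation}
The method is to compare $\phi$ locally with a linear function, as is customary for narrow gaps \cite{Narrow}.

\subsection{Derivation of the bound}

Let $\Sigma$ be the sphere of radius $2R$ whose lowest point lies at height $d/2$ above ${\bf a}$. It encloses the physical sphere. With $\bm\nu$ its outward normal, the Maxwell stress gives
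\begin{equation}
F_{\rm ex}=\epsilon_0\oint_\Sigma dS\left[\tfrac12|\nabla\phi|^2\nu_z-\partial_z\phi\;\bm\nu\cdot\nabla\phi\right].
\label{stress}
\end{equation}
Consider a point of $\Sigma$ at height $z$. Its distance $D$ from the center of the physical sphere satisfies
\begin{equation*}
D^2-R^2=(2R-d)z+\tfrac34d^2\ge Rz .
\end{equation*}
Since $D\le3R$, the point is at least $z/4$ from both bodies. The ball of radius $z/8$ around it therefore stays at least $d/16$ from both. For any function $u$ harmonic in this ball, the standard interior estimate \cite{GT} gives at the center
\begin{equation}
|\nabla u|\le\frac{24}{z}\,\sup_{\rm ball}|u| .
\label{interior}
\end{equation}
The area element of $\Sigma$ is $2R\,dz\,d\varphi$, so $\oint dS/z^2\le8\pi R/d$.

\emph{Fine parts.} From the potential due to $v_p$ and $v_s$, subtract the two single-body potentials of assumption (ii). The remainder is at most $m$ in magnitude on both surfaces, and hence everywhere. The potential due to the fine parts is thus at most $3m$ in each ball. The potential due to the coarse parts and $V_0$ is at most $4M$. By Eqs.~(\ref{stress}) and (\ref{interior}), the fine parts change the force by at most $C\epsilon_0RMm/d$. This is the second term of $\delta$, and we drop the fine parts from now on.

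The same estimates give $|F_{\rm ex}|\le C\epsilon_0RM^2/d$, and $F$ obeys a bound of this form too. Since $\delta\ge\sqrt{d/R}$, this proves Eq.~(\ref{bound}) when $d>10^{-5}R$. We therefore assume $d\le10^{-5}R$.

Call the lower part of $\Sigma$ with $y\le R/100$ the cap. The rest of $\Sigma$ contributes at most $C\epsilon_0M^2$ to Eq.~(\ref{stress}), and so does the region $y>R/100$ to Eq.~(\ref{pfa}). Both contributions are within the claimed bound. On the cap $h\le10^{-4}R$ and $h/2\le z\le h$. Moreover $\bm\nu=-\hat{\bf z}+O(\sqrt{h/R})$ and $dS=[1+O(h/R)]\,d^2r$.

\emph{Field in the gap.} Fix a point ${\bf r}$ under the cap. Put $h=h({\bf r})$ and $U=V({\bf r})+V_0$, and let $s=|{\bf r}'-{\bf r}|$. Let $\Omega$ be the part of the gap above the disk $s<s_0=\sqrt{Rh}/4$. Because $y\le\sqrt{2Rh}$, points of this disk have $|{\bf r}'-{\bf a}|\le1.67\sqrt{Rh}$. The true height $H({\bf r}')$ of the sphere then satisfies
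\begin{equation}
|H-h|\le2s\sqrt{h/R}+8h^2/R ,
\label{height}
\end{equation}
where the first term bounds the variation of the paraboloid and the second its difference from the sphere. In particular $H\le2h$. Equation~(\ref{register}), with $\sin^2\theta\le\sqrt{d/R}$, shows that the label of the point above ${\bf r}'$ obeys
\begin{equation}
|\bm\xi-{\bf r}'|\le2\sqrt{Rh}\,\sin^2\theta+2h\sin\theta\le4h .
\label{slip}
\end{equation}

Now consider the harmonic function
\begin{equation*}
u({\bf r}',z)=\phi({\bf r}',z)-V_p({\bf r})-Uz/h .
\end{equation*}
On the plate it equals $V_p({\bf r}')-V_p({\bf r})$. On the sphere it equals $V_s(\bm\xi)-V_s({\bf r})+U(1-H/h)$. On the side wall $s=s_0$ it is bounded by $CM$, and there $(s/h)\sqrt{h/R}=1/4$. By Eqs.~(\ref{height}) and (\ref{slip}), on the whole boundary of $\Omega$,
\begin{equation}
|u|\le b(s)\equiv\omega({\bf r},s+4h)+CM\sqrt{h/R}\,(1+s/h).
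\end{equation}

To carry this bound inside we use the harmonic function
\begin{equation*}
\Psi=I_0(s/h)\cos(z/h-1).
\end{equation*}
The integral representation of the Bessel function gives $I_0(x)\ge e^{x/2}/3$, so $\Psi\ge e^{s/2h}/6$ for $0\le z\le2h$. The function $b$ is nondecreasing. At boundary points with $jh\le s<(j+1)h$ we therefore have $|u|\le6\Psi e^{-j/2}b(jh+h)$. Hence
\begin{equation*}
|u|\le6\Psi\sum_{j\ge0}e^{-j/2}\,b(jh+h)
\end{equation*}
on the boundary of $\Omega$, and by the maximum principle throughout $\Omega$.

The ball of Eq.~(\ref{interior}) around the cap point above ${\bf r}$ lies in $\Omega$, and $\Psi\le I_0(1)$ in it. At that point, then,
\begin{equation}
\Big|\nabla\phi-\frac Uh\hat{\bf z}\Big|\le\frac Ch\,E({\bf r}),
\label{field}
\end{equation}
with
\begin{equation*}
E({\bf r})=M\sqrt{h/R}+\sum_{j\ge0}e^{-j/2}\,\omega\big({\bf r},(j+5)h\big).
\end{equation*}

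\emph{Integration over the cap.} For $\nabla\phi=U\hat{\bf z}/h$ and $\bm\nu=-\hat{\bf z}$, the bracket in Eq.~(\ref{stress}) equals $U^2/2h^2$, as in Eq.~(\ref{pfa}). Equation~(\ref{field}) and the bound $|\nabla\phi|\le CM/h$ show that the two forces differ on the cap by at most
\begin{equation*}
C\epsilon_0M\int_{y\le R/100}d^2r\,\frac{E({\bf r})}{h^2}.
\end{equation*}
The first term of $E$ contributes to this integral at most $4\pi M\sqrt{R/d}\le4\pi MR/\ell$.

For the other terms we divide the region into rings $2^{i-1}d\le h<2^id$, with $i\ge1$. The $i$th ring lies in a disk of area at most $2\pi R\,2^id$ to which assumption (i) applies. Also $\omega\le4M$. On this ring, therefore,
\begin{equation*}
\int d^2r\,\frac{\omega({\bf r},(j+5)h)}{h^2}\le C(j+5)MR\,\min\Big(\frac1\ell,\frac1{2^id}\Big).
\end{equation*}
The sum over $i$ is at most $C(j+5)(MR/\ell)\ln(e\ell/d)$, and the sum over $j$ with weights $e^{-j/2}$ converges. This completes the proof of Eq.~(\ref{bound}).

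The registration of the patterns entered only through Eq.~(\ref{slip}). If an imperfect pivot causes a lateral slip $\sigma\le\ell$, then $4h$ is replaced by $4h+\sigma$, and the same integration adds $\sigma/\ell$ to $\delta$.

\subsection{Accuracy of the residual force relations}

If the assumptions hold at one gap, they hold at all larger gaps up to $\ell$, and $\delta$ increases over this range.

Consider first Eq.~(\ref{fixedV}), with $d<d_1\le\ell$. We restrict the average to tilts $a\le A=(R^3d)^{1/4}$, where Eq.~(\ref{bound}) applies. By Eq.~(\ref{tail}) the omitted weight is at most $4d_1/\sqrt{Rd}\le4d_1/\ell$. Hence, for $|V_0|\le3M$,
\begin{align}
\Big|d\int_{a\le A}&d^2a\,w\,F_{\rm ex}(d,{\bf a};V_0)-d_1F_{\rm ex}(d_1,0;V_0)\Big|\nonumber\\
&\le C\epsilon_0RM^2\,\delta(d_1).
\label{mainexact}
\end{align}
The exact force is also quadratic in $V_0$. Equation~(\ref{bound}) at $V_0=0$ and $\pm M$ controls its three coefficients. Once $\delta$ is below a fixed numerical constant, the exact minimizing potential therefore differs from $V_m$ by at most $CM\delta$, and the exact residual force differs from $F_{\rm res}$ by at most $C\epsilon_0RM^2\delta/d$. It follows that Eq.~(\ref{casimir}), which is equivalent to Eq.~(\ref{main}), holds for the exact quantities with an error of the size shown in Eq.~(\ref{mainexact}).

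For Eq.~(\ref{null}), suppose that the assumptions hold at $d_-$ and that $d_+\le\ell$. The settings (\ref{settings}) have $a^2\le Rd_+/2$, which implies $a^4\le R^3d_-$. No truncation is needed, and
\begin{equation}
|{\cal N}[F_{\rm ex}]|\le C\epsilon_0RM^2\,\delta(d_+).
\end{equation}

\subsection{Patches comparable in size to the gap}

These bounds become uninformative when $\ell\sim d$, and the limitation is real. For homogeneous random patches that are uncorrelated between the surfaces, and with only the curvature treated in the PFA, the ensemble mean force is \cite{Speake,Kim}
\begin{equation}
F_{sp}=\frac{\pi\epsilon_0R}{d}\int_0^\infty dk\,k\,S(k)\,\beta(kd).
\end{equation}
Here $\beta(x)=x\coth x-x$, and $\int dk\,kS(k)$ is the variance of $V$. This force does not depend on the tilt, so tilting cannot distinguish it from $F_C$.

We can bound what remains of it in ${\cal N}$. The function $\beta$ is positive and decreasing. It is convex, since $\beta''=2(x\coth x-1)/\sinh^2x$. The series $x\coth x=1+\sum_{j\ge1}2x^2/(x^2+\pi^2j^2)$ gives $\beta''\le\sum_j4/(\pi j)^2=2/3$. By Eq.~(\ref{moments}), $\langle d\rangle=d_0$ and $\langle(d-d_0)^2\rangle=\frac43d_0^2\sinh^2\rho$. Taylor's theorem about $d_0$ then yields
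\begin{equation}
{\cal N}[F_{sp}]=\pi\epsilon_0R\int_0^\infty dk\,k\,S(k)B(k),
\end{equation}
where $B(k)=\langle\beta(kd)\rangle-\beta(kd_0)$ satisfies
\begin{equation}
0\le B(k)\le\min\left\{\tfrac49(kd_0\sinh\rho)^2,\ \beta(kd_-)\right\}.
\end{equation}
Long wavelengths are suppressed quadratically and short ones exponentially. Only the band $k\sim1/d_0$ is left, and in the mean it can only increase the signal.

\section{Conclusions}

We have shown that the residual patch force between a sphere and a plane is tied to the minimizing potential by an exact law, once both are regarded as functions of the gap and two tilt angles. The law replaces the heuristic Eq.~(\ref{fit}) by Eq.~(\ref{main}), which has no fitted constants and holds for each sample. It also gives a combination of a few dozen force readings from which the patch force drops out, for any arrangement of patches much larger than the gap on either surface. These statements are exact in the PFA, and Eq.~(\ref{bound}) controls their error in the full electrostatic problem.

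Several limitations remain. We have not evaluated the constant in Eq.~(\ref{bound}), and we have proved that bound for the force but not for its gradient. The patches must stay fixed during the measurement, and the surfaces must be spherical, flat, and optically uniform over the region explored. Patches with sizes near the gap still have to be characterized separately. A Kelvin probe with a small field of view is suited to that task, and it would no longer have to map the whole interaction area. The method has yet to be tried in an experiment, where repeating it about different poles would test these conditions.

\end{document}
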